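# Lattice codes for the Gaussian two-way relay channel with direct links: Coherent gains and capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-way relay that decodes a sum of lattice codewords avoids the multiple-access constraint, but it learns neither message, and so appears unable to beamform with the terminals. We show that it can, and we prove converses for the resulting rates. For the channel with one physically degraded direct link and arbitrary adaptive encoders, we determine the capacity region exactly under an explicit condition on the signal-to-noise ratios (SNRs). For all other parameters we determine it to within a gap that vanishes at high SNR. The region can be strictly smaller than the cut-set region, and non-adaptive codes can miss it by an amount that does not vanish at high SNR. For the symmetric channel with two direct links, we obtain coherent gains at both terminals at once by forwarding an all-pass filtered real sum of lattice codewords. This answers a question of Song and Devroye. A new outer bound shows that, with a strong relay, this scheme is nearly optimal among non-adaptive codes.

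**Index Terms:** lattice codes, two-way relay channel, compute and forward, coherent gain, list decoding, capacity region

## I. Introduction

Decode-and-Forward (DF) achieves the capacity of the degraded Gaussian relay channel because the relay learns the message and then transmits coherently with the source [3]. Lattice codes approach the capacity of the two-way relay channel without direct links because the relay decodes only a sum [4], [5]. A two-way relay channel with direct links calls for both ideas, and they seem to conflict. In this work we combine them and identify channels on which the combination achieves capacity.

### A. Goal and motivation

Song and Devroye [1] used lattice list decoding to merge a relayed sum with the information on a direct link. Their scheme has no coherent gain. They asked whether a scheme that decodes the sum can provide such a gain to both receivers simultaneously [1, Section IV-B].

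Behind this lies the question of capacity. A gap of a constant number of bits cannot settle it, because the coherent gain is itself at most half a bit. We therefore need both new schemes and outer bounds that are tighter than the cut-set bound.

### B. Related work

**Two-way relaying.** Without direct links, nested lattices meet the cut-set bound at high SNR [4], [5]. With direct links, the DF scheme of Rankov and Wittneben [12] has coherent gains, but its relay must decode both messages. The schemes of [1], [13] have no coherent gain. Zhong and Vu [14] superpose Gaussian layers that the relay decodes on lattice layers that it computes. The closest approximations of capacity known to us are constant gaps [2], [15], including 1/2 bit for physically degraded channels [2].

**Lattice techniques.** We use good nested lattices [6], [7], computation of sums [8], and the list decoder of [1]. Recovering the real sum, rather than the modulo sum, is due to Nazer [9]. The unequal scaling in Section III comes from [10], [11]. Nokleby and Aazhang [16] obtain coherent gains in computation from transmitters that decode each other.

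**Feedback and converses.** Cooperating on data learned through one's own receiver goes back to Cover and Leung [18]; see [17] for two-way relaying. The orthogonal update in Section IV resembles that of Ozarow [19]. Our first converse uses the conditional independence behind dependence-balance bounds [20], [21]. For the one-way Gaussian relay channel, El Gamal, Gohari and Nair [22] improved the cut-set bound by a different method.

### C. Contributions and outline

- **Preliminaries:** Section II gives the model and two decoding lemmas.
- **One direct link, capacity:** Theorem 3 gives the capacity region with adaptive encoders. It is exact under an explicit condition, and has a vanishing gap at high SNR for all gains.
- **One direct link, adaptation:** Theorem 5 shows that non-adaptive codes cannot achieve this region.
- **Two direct links:** Theorem 6 achieves simultaneous coherent gains and bounds the sum capacity from both sides. When the uplink is 10 dB stronger than the direct link and the relay power is twice the terminal power, the bounds differ by 0.006 bit per user at high SNR.

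We do not determine the exact capacity with two direct links or with independent noises. In those cases we give explicit gaps.

## II. Preliminaries, Notation, and the Lattice Decoders

Logarithms are to base 2, and $C(x)=\frac12\log(1+x)$. Variances of vectors are per dimension. "With high probability" (w.h.p.) refers to $n\to\infty$.

### A. Channel model

As in [1], terminals 1 and 2 exchange independent uniform messages $W_1,W_2$, of rates $R_1,R_2$, over

$$
Y_R=X_1+X_2+Z_R,\qquad Y_2=X_R+h_{12}X_1+Z_2,\qquad Y_1=X_R+h_{21}X_2+Z_1 .
$$

The noises are white Gaussian with variances $N_R,N_2,N_1$. The average power constraints are $P_1,P_2,P_R$. We take $h_{12}=1$, which is a normalization when $h_{12}\neq0$.

The noise $Z_1$ is always independent of $(Z_R,Z_2)$. The noises are *independent* if $Z_2$ is also independent of $Z_R$. They are *degraded* if $Z_2=Z_R+Z'$ with $Z'$ independent of $Z_R$.

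The relay input $X_{R,i}$ is a function of $Y_R^{i-1}$. In an *adaptive* code, $X_{j,i}$ is a function of $(W_j,Y_j^{i-1})$. In a *non-adaptive* code, the class considered in [1], it is a function of $W_j$ alone. Each terminal decodes from its own message and its received sequence. Capacity regions are defined with vanishing average error probability.

### B. Nested lattice chains

We use two known facts.

**(F1)** [6, Theorem 2], restated as [1, Theorem 2]. Given $p^{(1)}\ge\dots\ge p^{(K)}>\sigma_c^2>0$, there are $n$-dimensional chains $\Lambda^{(1)}\subseteq\dots\subseteq\Lambda^{(K)}\subseteq\Lambda_c$ with the following properties. Each $\Lambda^{(k)}$ is Rogers-good, with second moment tending to $p^{(k)}$ and cell volume $(2\pi e p^{(k)}+o(1))^{n/2}$. The cell volume of $\Lambda_c$ is $(2\pi e\sigma_c^2+o(1))^{n/2}$. All the lattices are Poltyrev-good. In particular, white Gaussian noise of variance below $p^{(k)}$ (respectively $\sigma_c^2$) leaves the Voronoi cell with exponentially small probability.

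**(F2)** [7, Lemmas 6 and 11], [1, Lemma 5]. Take a fixed linear combination of independent vectors, each either white Gaussian or uniform on the Voronoi cell of a Rogers-good lattice. Its density is at most $e^{o(n)}$ times a white Gaussian density of asymptotically the same variance.

By (F2), such a combination has squared norm at most $n(\text{variance}+o(1))$ w.h.p.

### C. Decoding sums and lists

**Lemma 1** (*Real sums and lists*). Fix $N,\delta>0$, powers $p_1,p_2>\sigma^2>0$, and rates $R_j<\frac12\log(p_j/\sigma^2)$. There are independent random injective encoders $w\mapsto \mathbf x_j(w)$ with the following properties.

(a) Each $\mathbf x_j(w)$ is uniform on the Voronoi cell of a Rogers-good lattice with second moment $p_j+o(1)$.

(b) Let $\mathbf e$ be a linear combination of the transmitted $\mathbf x_1,\mathbf x_2$ and independent white Gaussian noise, with variance at most $\sigma^2+o(1)$. Then $\mathbf x_1+\mathbf x_2$ can be recovered from $\mathbf x_1+\mathbf x_2+\mathbf e$ w.h.p.

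(c) From $\mathbf x_j(w)+\mathbf Z$, where $\mathbf Z$ is independent white Gaussian noise of variance $N$, one can form a list that contains $w$ w.h.p. For each $w'\ne w$, the probability that the list contains both $w$ and $w'$ is at most $2^{-n(C(p_j/N)-\delta)}$.

The same statements hold with only one user present.

*Proof.* We may assume $\delta$ is small. Choose $\sigma_c>\sigma$ with $R_j<\frac12\log(p_j/\sigma_c^2)$, and put $p_j'=2^{\delta}p_jN/(p_j+N)<p_j$. Use (F1) to place in one chain the lattices $\Lambda_j$ of second moments $p_j$ and the lattices $\Lambda_j'$ of second moments $p_j'$. If $p_j'\le\sigma_c^2$, take $\Lambda_j'=\Lambda_c$ instead.

Map messages to $\Lambda_c/\Lambda_j$ by a uniformly random injection $\mathbf t_j$. Set $\mathbf x_j(w)=(\mathbf t_j(w)-\mathbf u_j)\bmod\Lambda_j$, where $\mathbf u_j$ is a uniform dither. This gives (a).

The vector $\mathbf x_1+\mathbf x_2+\mathbf u_1+\mathbf u_2$ lies in $\Lambda_c$. Nearest-point decoding in $\Lambda_c$ finds it whenever $\mathbf e$ lies in the Voronoi cell, so (b) follows from (F1) and (F2).

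For (c), multiply the observation by $p_j/(p_j+N)$ and add $\mathbf u_j$. The result is a point of $\mathbf t_j(w)+\Lambda_j$ plus noise of variance $p_jN/(p_j+N)+o(1)$. As in [1], list the points of $\Lambda_c$ in the Voronoi cell of $\Lambda_j'$ centered at this result, and reduce them modulo $\Lambda_j$. By (F1) and (F2), the list contains $\mathbf t_j(w)$ w.h.p.

If $\Lambda_j'=\Lambda_c$, the list has a single element. Otherwise it contains a fraction $2^{-n(C(p_j/N)-\delta/2)+o(n)}$ of $\Lambda_c/\Lambda_j$. Since $\mathbf t_j(w')$ is uniform over the cosets other than $\mathbf t_j(w)$, the bound follows. ∎

A *spherical codeword* is a vector drawn uniformly from the sphere of radius $\sqrt n$. The next lemma is the usual robustness of such codewords to non-Gaussian noise [23].

**Lemma 2** (*Correlation test*). Let $\mathbf y=g\mathbf c+\mathbf e$, where $g\ge0$, $\mathbf c$ is a spherical codeword, and $\mathbf e$ is independent of $\mathbf c$ with $\|\mathbf e\|^2\le n(\nu+o(1))$ w.h.p. For every $\delta>0$ there is a test that $\mathbf c$ passes w.h.p., and that an independent spherical codeword passes with probability at most $2^{-n(C(g^2/\nu)-\delta)}$.

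*Proof.* If $g=0$, accept everything. Otherwise put $\rho=g/\sqrt{g^2+\nu}$, and accept $\mathbf c'$ if its cosine with $\mathbf y$ is at least $\rho-\epsilon$. The codeword $\mathbf c$ passes because $\langle\mathbf c,\mathbf e\rangle=o(n)$ w.h.p. The accepted spherical cap has measure $(1-(\rho-\epsilon)^2)^{n/2}e^{o(n)}$. Take $\epsilon$ small. ∎

Both schemes below use $B$ message blocks of length $n$, with independent codebooks in each block. We analyze them assuming that every node acts on the correct past values, which is valid up to the first error. Nominal powers are reduced slightly, and a block that would exceed its energy budget is replaced by zero; w.h.p. this never happens. We let $n\to\infty$, fix a good realization of the code, and then let $B\to\infty$.

## III. Capacity with One Direct Link

Throughout this section $h_{21}=0$. Terminal 2 hears terminal 1 directly, while terminal 1 hears only the relay. Silencing terminal 2 leaves the classical relay channel.

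### A. The capacity region

For $r\ge0$, let $\mathcal R(r)$ be the set of nonnegative rate pairs that satisfy

$$
R_1\le\min\left\{C\!\left(\frac v{N_R}\right),\;C\!\left(\frac{P_1+P_R+2\sqrt{(P_1-v)q}}{N_2}\right)\right\},\tag{1}
$$

$$
R_2\le\min\left\{r,\;C\!\left(\frac{P_R-q}{N_1}\right)\right\}\tag{2}
$$

for some $v\in[0,P_1]$ and $q\in[0,P_R]$. Put

$$
S_1=\min\left\{\frac{P_1}{N_R},\frac{P_1+P_R}{N_2}\right\},\qquad S_2=\frac{P_2}{N_R},\qquad r_0=\left[\frac12\log\frac{S_1S_2}{1+S_1}\right]^+ .
$$

**Theorem 3** (*Lattices achieve capacity with a degraded direct link*). With degraded noises, the capacity region $\mathcal C$ for adaptive codes satisfies

$$
\mathcal R(r_0)\subseteq\mathcal C\subseteq\mathcal R(C(S_2)).
$$

In particular:

(i) If $S_1S_2/(1+S_1)\ge1+P_R/N_1$, then $\mathcal C=\mathcal R(\infty)$ exactly.

(ii) For all parameters, every pair in $\mathcal R(C(S_2))$ becomes achievable after reducing $R_2$ by at most $C(1/S_1)+C(1/S_2)$, with $R_1$ unchanged.

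*Proof of achievability.* The relay first sends each decoded sum by itself, and terminal 1 decodes it. In the next block the two send that sum again, coherently, to terminal 2.

We may assume $v\ge N_RS_1$. Indeed, if $v$ is smaller then the right side of (1) is below $C(S_1)$, while at $v=N_RS_1$ it equals $C(S_1)$. Take rates strictly inside the constraints defining $\mathcal R(r_0)$. If $R_2=0$, terminal 2 stays silent and we set $\mathbf x_{2,b}=0$ below.

**Codebook construction:** Put $\alpha=v/(v+N_R)$. Apply Lemma 1 with

$$
p_1=v,\qquad p_2=\alpha^2P_2,\qquad \sigma^2=\frac{vN_R}{v+N_R},\qquad N=N_2 .
$$

Its rate conditions hold, because

$$
\frac12\log\frac{p_1}{\sigma^2}=C\!\left(\frac v{N_R}\right),\qquad \frac{p_2}{\sigma^2}=\frac{S_2\,v}{v+N_R}\ge\frac{S_1S_2}{1+S_1}.
$$

Let $\mathbf x_{1,b},\mathbf x_{2,b}$ be the codewords of the messages $w_{1b},w_{2b}$ of block $b$, and let $\mathbf T_b=\mathbf x_{1,b}+\mathbf x_{2,b}$. These vectors are zero for $b\notin\{1,\dots,B\}$. Given either message, $\mathbf T_b$ determines the other. For each block $b$ and each of the finitely many possible sums $\mathbf T$, draw independent spherical codewords $\mathbf c_b(\mathbf T)$ and $\mathbf d_b(\mathbf T)$.

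**Encoding:** In block $b=1,\dots,B+2$, the nodes send

$$
\begin{aligned}
\mathbf X_1(b)&=\mathbf x_{1,b}+\sqrt{P_1-v}\;\mathbf c_b(\mathbf T_{b-2}),\\
\mathbf X_2(b)&=\mathbf x_{2,b}/\alpha,\\
\mathbf X_R(b)&=\sqrt{P_R-q}\;\mathbf d_b(\mathbf T_{b-1})+\sqrt q\;\mathbf c_b(\mathbf T_{b-2}).
\end{aligned}
$$

**Decoding:**

1. *Relay.* It subtracts the known $\mathbf c_b$ term and multiplies by $\alpha$, obtaining
$$\mathbf T_b-(1-\alpha)\mathbf x_{1,b}+\alpha\mathbf Z_R(b).$$
The noise has variance $(1-\alpha)^2v+\alpha^2N_R=\sigma^2$, so Lemma 1(b) recovers $\mathbf T_b$.

2. *Terminal 1.* It subtracts the known $\mathbf c_b$ term and is left with $\sqrt{P_R-q}\,\mathbf d_b(\mathbf T_{b-1})+\mathbf Z_1(b)$. There are $2^{nR_2}$ candidates for $\mathbf T_{b-1}$, and $R_2<C((P_R-q)/N_1)$. By Lemma 2 it decodes $w_{2(b-1)}$. It therefore knows $\mathbf T_{b-1}$ in time for block $b+1$.

3. *Terminal 2.* It decodes $w_{1b}$ after block $b+2$, knowing all sums before $\mathbf T_b$. Put $g=\sqrt{P_1-v}+\sqrt q$. After known terms are removed, blocks $b$, $b+1$ and $b+2$ give
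$$
\begin{aligned}
&\mathbf x_{1,b}+\mathbf Z_2(b),\\
&\sqrt{P_R-q}\;\mathbf d_{b+1}(\mathbf T_b)+\big[\mathbf x_{1,b+1}+\mathbf Z_2(b+1)\big],\\
&g\,\mathbf c_{b+2}(\mathbf T_b)+\big[\sqrt{P_R-q}\;\mathbf d_{b+2}(\mathbf T_{b+1})+\mathbf x_{1,b+2}+\mathbf Z_2(b+2)\big].
\end{aligned}
$$
It forms the list of Lemma 1(c) from the first line. It applies Lemma 2 to the other two lines, treating the brackets as noise.

The true message survives all three tests of step 3 w.h.p. A false message gives a different sum, whose two spherical codewords are independent of each other, of the observations and of the list. The probabilities of surviving the tests therefore multiply. Up to $3\delta$, the total exponent is

$$
C\!\left(\frac v{N_2}\right)+C\!\left(\frac{P_R-q}{v+N_2}\right)+C\!\left(\frac{g^2}{P_R-q+v+N_2}\right)
=C\!\left(\frac{P_1+P_R+2\sqrt{(P_1-v)q}}{N_2}\right).
$$

This exceeds $R_1$, so a union bound completes the proof of achievability.

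*Proof of the converse.* Fix an adaptive code of length $n$, and define

$$
A_i=X_{1,i}+Z_{R,i},\qquad H_i=(A^{i-1},Y_1^{i-1}),\qquad \Omega=(W_1,Z_R^n),\qquad \Omega'=(W_2,Z'^n,Z_1^n).
$$

The variables $X_{1,i}$ and $A_i$ are functions of $(\Omega,Y_1^{i-1})$. Also,

$$
Y_{R,i}=A_i+X_{2,i},\qquad Y_{2,i}=A_i+X_{R,i}+Z'_i .
$$

By induction, $X_{2,i}$, $X_{R,i}$ and $Y_{1,i}$ are functions of $(\Omega',A^{i-1})$.

It follows that $\Omega$ and $\Omega'$ are conditionally independent given $H_i$. This holds for $i=1$. Passing from $H_i$ to $H_{i+1}$ conditions on one function of $(\Omega,H_i)$ and one function of $(\Omega',H_i)$, which preserves conditional independence. Thus $X_{1,i}$ and $X_{R,i}$ are conditionally independent given $H_i$.

Let $\xi_i=E[X_{1,i}\mid H_i]$ and $\eta_i=E[X_{R,i}\mid H_i]$, and set

$$
v=P_1-\frac1n\sum_iE\xi_i^2,\qquad q=\frac1n\sum_iE\eta_i^2 .
$$

Conditional independence and the Cauchy–Schwarz inequality give

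$$
\frac1n\sum_iE[X_{1,i}X_{R,i}]=\frac1n\sum_iE[\xi_i\eta_i]\le\sqrt{(P_1-v)q}.\tag{3}
$$

Each of the next four bounds uses Fano's inequality, the chain rule, the Gaussian maximum-entropy bound and concavity. In each subtracted entropy we also condition on the current channel inputs, which leaves only fresh noise. We omit the $o(n)$ terms from Fano's inequality.

First, $(\Omega',A^n)$ determines $(W_2,Y_2^n)$, and $(\Omega',A^{i-1})$ determines $H_i$. Hence

$$
nR_1\le I(W_1;A^n\mid\Omega')\le\sum_i\big[h(X_{1,i}-\xi_i+Z_{R,i})-h(Z_{R,i})\big]\le nC(v/N_R).
$$

Second, by (3),

$$
nR_1\le I(W_1;Y_2^n\mid W_2)\le\sum_i\big[h(Y_{2,i})-h(Z_{2,i})\big]\le nC\!\left(\frac{P_1+P_R+2\sqrt{(P_1-v)q}}{N_2}\right).
$$

Third, $(Y_R^n,Z_1^n)$ determines $Y_1^n$, and $(W_1,Y_R^{i-1},Z_1^n)$ determines $X_{1,i}$. Hence

$$
nR_2\le I(W_2;Y_R^n\mid W_1,Z_1^n)\le\sum_i\big[h(X_{2,i}+Z_{R,i})-h(Z_{R,i})\big]\le nC(S_2).
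$$

Fourth, $(\Omega,Y_1^{i-1})$ determines $H_i$. Hence

$$
nR_2\le I(W_2;Y_1^n\mid\Omega)\le\sum_i\big[h(X_{R,i}-\eta_i+Z_{1,i})-h(Z_{1,i})\big]\le nC\!\left(\frac{P_R-q}{N_1}\right).
$$

The pairs $(v,q)$ range over a compact set, so letting $n\to\infty$ gives $\mathcal C\subseteq\mathcal R(C(S_2))$.

Under the condition in (i), $C(S_2)\ge r_0\ge C(P_R/N_1)$, so the constraint $r$ in (2) is inactive in both regions. Statement (ii) follows from $C(S_2)-r_0\le C(1/S_1)+C(1/S_2)$. ∎

**Corollary 4** (*Independent noises*). With independent noises, $\mathcal R(r_0)$ is still achievable. The outer bound holds with $C(v/N_R)$ replaced by $C(v/N_R+v/N_2)$. This adds at most $C(N_R/N_2)$ to the gap in $R_1$.

*Proof.* The scheme does not use the joint law of the noises. In the converse, take

$$
A_i=(X_{1,i}+Z_{R,i},\;X_{1,i}+Z_{2,i}),\qquad \Omega=(W_1,Z_R^n,Z_2^n),\qquad \Omega'=(W_2,Z_1^n).
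$$

Only the first of the four bounds changes. It now involves two independent noisy observations of $X_{1,i}-\xi_i$. ∎

### B. Comparison to existing rate regions

Apart from the uplink terms, the region of [1, Theorem 9] corresponds to the single choice $q=0$, $v=P_1$.

Theorem 3(i) covers channels on which the relay is far from able to decode both messages. Take $P_1=P_2=P_R=P$, $N_R=1$, $N_1=2$ and $N_2=4$. The condition holds for all $P\ge5$. The sum capacity is then $\log P+O(1)$, whereas a relay that decodes both messages allows at most $C(4P)$.

The cut-set bound is not tight. Suppose $P_1/N_R>(P_1+P_R)/N_2$. With $q=P_R$, the right side of (1) is maximized at a unique $v^*\in(0,P_1)$, where its two terms are equal. This maximum is the capacity $C_0$ of the degraded relay channel [3]. Achieving $R_1=C_0$ in (1) forces $q=P_R$, so Theorem 3 forces $R_2=0$.

Now evaluate the cut-set bound with Gaussian inputs, with $X_2$ independent of $(X_1,X_R)$ and $E[X_1X_R]=\sqrt{(P_1-v^*)P_R}$. It permits $R_1=C_0$ together with

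$$
R_2=\min\left\{C(S_2),\;C\!\left(\frac{P_Rv^*}{P_1N_1}\right)\right\},
$$

which can be arbitrarily large. The cut-set bound lets terminal 1 condition only on its current input. In fact terminal 1 also knows $\eta_i$, which accounts for the entire coherent part of the relay's signal.

### C. Adaptation is necessary

In our scheme, terminal 1 transmits a function of what it has decoded. This cannot be avoided.

**Theorem 5** (*Outer bound for non-adaptive codes*). With degraded or independent noises, every rate pair achievable by non-adaptive codes satisfies, for every integer $k\ge1$,

$$
R_1+kR_2\le k\,C\!\left(\frac{P_1+P_2}{N_R}\right)+C\!\left(\frac{P_1+(1+1/k)P_R}{N_2}\right).\tag{4}
$$

*Proof.* Put $\iota=C((P_1+P_2)/N_R)-R_2$. The inputs $X_1^n$ and $X_2^n$ are independent, and Fano's inequality gives $nR_2\le I(W_2;Y_R^n\mid W_1)+o(n)$. Therefore

$$
I(W_1;X_R^n)\le I(W_1;Y_R^n)\le n\iota+o(n).
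$$

Given $W_1$, draw $G_1,\dots,G_k$ from the conditional law of $X_R^n$, independently of each other and of everything else. Let $\bar G$ be their average. Then $I(W_1;G_1,\dots,G_k)\le kn\iota+o(n)$.

The vector $X_R^n-\bar G$ has conditional mean zero given $W_1$, so it is orthogonal to $X_1^n$. Its expected energy is at most $(1+1/k)nP_R$. Giving $G_1,\dots,G_k$ to terminal 2 yields

$$
\begin{aligned}
nR_1&\le I(W_1;G_1,\dots,G_k)+I(W_1;Y_2^n\mid W_2,G_1,\dots,G_k)+o(n)\\
&\le kn\iota+h(Y_2^n-\bar G)-h(Z_2^n)+o(n)\\
&\le kn\iota+nC\!\left(\frac{P_1+(1+1/k)P_R}{N_2}\right)+o(n).
\end{aligned}
$$

This is (4). ∎

For example, let $P_1=P_R=P$, $P_2=P^2$, $N_R=1$, $N_2=4$ and $N_1=P^{-2}$, and let $P\to\infty$. With $v=3P/4$ and $q=P-1$, the adaptive scheme achieves

$$
R_1=\tfrac12\log(3P/4)-o(1),\qquad R_2=\log P-o(1).
$$

At this $R_2$, taking $k$ large in (4) restricts non-adaptive codes to $R_1\le\frac12\log(P/2)+o(1)$. They lose the whole coherent gain, about 0.29 bit.

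## IV. Simultaneous Coherent Gains with Two Direct Links

We now take exactly the model of [1], with independent noises and non-adaptive codes, in the symmetric case

$$
h_{12}=h_{21}=1,\qquad P_1=P_2=P,\qquad N_1=N_2=N,\qquad N_R=1 .
$$

The modulo sum of two lattice codewords is independent of each message. Their real sum is correlated with both, and the scheme below uses this correlation.

**Theorem 6** (*Coherent gains at both terminals*). Let $P_R\ge2P$, and let $C_{\rm sym}$ be half the sum capacity. Then

$$
\max_{0\le v\le P}\min\left\{\frac12\log\!\left(\frac12+v\right),\,C\!\left(\frac{2P+P_R-v}{N}\right)\right\}\le C_{\rm sym},\tag{5}
$$

$$
C_{\rm sym}\le\max_{0\le v\le P}\min\left\{C\!\left(v+\frac vN\right),\,C\!\left(\frac{2P+P_R-v}{N}\right)\right\}.\tag{6}
$$

The rate in (5) is achieved in both directions by a scheme whose relay decodes only sums of lattice codewords.

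*Proof of achievability.* We may assume $v>1/2$. Put $p=P-v$ and $g^2=v+4p$, and take a common rate $R$ below the minimum in (5).

**Codebook construction:** Apply Lemma 1 with $p_1=p_2=v$, $\sigma^2=2v/(2v+1)$ and list noise variance $vN/g^2$. Its rate condition is $R<\frac12\log(\frac12+v)$. Write $\mathbf T_b=\mathbf x_{1,b}+\mathbf x_{2,b}$.

Assign every possible sum an independent uniform bin index in $\{1,\dots,2^{n\rho}\}$, where $\rho$ is just below $C((P_R-2p)/(g^2+N))$. Let $m_b$ be the bin of $\mathbf T_b$, with $m_0$ fixed. Draw an independent spherical codeword $\mathbf d_b(m)$ for each bin and block. Note that $P_R-2p>0$.

**Encoding:** Terminal $j$ keeps a state, with $\mathbf s_j(1)=0$, and computes

$$
\begin{pmatrix}\mathbf e_j(b)/g\\ \mathbf s_j(b+1)\end{pmatrix}
=\frac1g\begin{pmatrix}\sqrt v&2\sqrt p\\ 2\sqrt p&-\sqrt v\end{pmatrix}
\begin{pmatrix}\mathbf x_{j,b}/\sqrt v\\ \mathbf s_j(b)\end{pmatrix},\qquad b=1,\dots,B.\tag{7}
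$$

The matrix in (7), including the factor $1/g$, is orthogonal. Hence each state has variance at most one. Both terminals use the same recursion, so $\mathbf s_1(b)+\mathbf s_2(b)$ is a linear function of $\mathbf T_1,\dots,\mathbf T_{b-1}$, which the relay knows. In block $b\le B$ the nodes send

$$
\begin{aligned}
\mathbf X_j(b)&=\mathbf x_{j,b}+\sqrt p\;\mathbf s_j(b),\\
\mathbf X_R(b)&=\sqrt p\,\big(\mathbf s_1(b)+\mathbf s_2(b)\big)+\sqrt{P_R-2p}\;\mathbf d_b(m_{b-1}).
\end{aligned}
$$

In block $B+1$ the relay follows the same rule, and terminal $j$ sends $(g-\sqrt p)\,\mathbf s_j(B+1)$. This meets the power constraint, since $g^2=P+3p\le(\sqrt P+\sqrt p)^2$. Define $\mathbf e_j(B+1)=g\,\mathbf s_j(B+1)$.

**Decoding:**

1. *Relay.* It subtracts $\sqrt p\,(\mathbf s_1(b)+\mathbf s_2(b))$ and obtains $\mathbf T_b+\mathbf Z_R(b)$. Scaling by $2v/(2v+1)$ leaves noise of variance $\sigma^2$, so Lemma 1(b) recovers $\mathbf T_b$.

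2. *Bin indices.* Terminal 2 subtracts its own state term. In every block it is left with
$$
\mathbf e_1(b)+\sqrt{P_R-2p}\;\mathbf d_b(m_{b-1})+\mathbf Z_2(b).
$$
The variance of $\mathbf e_1(b)$ is at most $g^2$. By (F2) and Lemma 2, the terminal decodes $m_{b-1}$ and removes its codeword.

3. *Lists.* By (7), the map
$$
(\mathbf x_{1,b}/\sqrt v)_{b\le B}\longmapsto(\mathbf e_1(b)/g)_{b\le B+1}
$$
is a linear isometry. Terminal 2 applies its adjoint to $(\mathbf e_1(b)+\mathbf Z_2(b))_b$ and multiplies by $\sqrt v/g$. For each $b$ it obtains $\mathbf x_{1,b}$ plus white Gaussian noise of variance $vN/g^2$. It forms the list of Lemma 1(c) and keeps the messages whose sum falls in bin $m_b$.

The true message survives w.h.p. A false message gives a different sum, with an independent bin index. Its survival exponent is therefore arbitrarily close to

$$
C\!\left(\frac{g^2}N\right)+C\!\left(\frac{P_R-2p}{g^2+N}\right)=C\!\left(\frac{2P+P_R-v}{N}\right)>R .
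$$

Terminal 1 decodes in the same way. This proves (5).

*Proof of the converse.* We may take the terminal inputs to have mean zero, because known offsets can be restored by every receiver. For $j=1,2$, define

$$
A_{j,i}=X_{j,i}+Z_{R,i},\qquad \xi_{j,i}=E[X_{j,i}\mid A_j^{i-1}],\qquad \eta_{j,i}=E[X_{R,i}\mid W_j,Z_R^n],
$$

$$
v_j=P-\frac1n\sum_iE\xi_{j,i}^2,\qquad q_j=\frac1n\sum_iE\eta_{j,i}^2 .
$$

Given $W_2$, the sequences $A_1^n$ and $X_1^n+Z_2^n$ determine $Y_2^n$. Apply the chain rule and subtract $\xi_{1,i}$ from both observations at time $i$. This gives

$$
R_1\le C(v_1+v_1/N)+o(1),\tag{8}
$$

and the same argument bounds $R_2$ in terms of $v_2$.

The input $X_{R,i}$ is a function of $(W_2,A_1^{i-1})$, and $W_2$ is independent of $(W_1,Z_R^n)$. Moreover, $\xi_{1,i}$ is a function of $(W_1,Z_R^n)$. Hence

$$
E[X_{1,i}X_{R,i}]=E[\xi_{1,i}X_{R,i}]=E[\xi_{1,i}\eta_{1,i}]\le\tfrac12\big(E\xi_{1,i}^2+E\eta_{1,i}^2\big).
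$$

Also $E[X_{1,i}\eta_{2,i}]=0$, by independence. It follows that

$$
\frac1n\sum_iE(X_{1,i}+X_{R,i}-\eta_{2,i})^2\le2P+P_R-v_1+q_1-q_2 .
$$

Now give $Z_R^n$ to terminal 2, which can then subtract $\eta_{2,i}$. Since $Z_2$ is independent of $Z_R$,

$$
R_1\le\frac1nI(W_1;Y_2^n\mid W_2,Z_R^n)+o(1)\le C\!\left(\frac{2P+P_R-v_1+q_1-q_2}{N}\right)+o(1).\tag{9}
$$

Average (8) and (9) with their counterparts for $R_2$. By concavity, the terms $q_1,q_2$ cancel, and (6) follows with $v=(v_1+v_2)/2$. ∎

**Remark 1.** The downlink terms in (5) and (6) agree at every SNR. Suppose the relay is strong enough that $N(P-\frac12)\ge P+P_R$, and put $M=2P+P_R$. Equating the two terms in each bound gives

$$
\frac12\log\frac{M+N+\frac12}{N+1}\le C_{\rm sym}\le C\!\left(\frac{(N+1)M}{N(N+2)}\right).
$$

These bounds differ by at most

$$
C\!\left(\frac1{N(N+2)}\right)+C\!\left(\frac1{2M+2N+1}\right).
$$

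In the same regime, [1, Theorem 9] achieves $C((P+P_R)/N)$. For $N=10$, $P_R=2P$ and $P\to\infty$, the new scheme gains 0.139 bit per user over that rate, and is within 0.006 bit of $C_{\rm sym}$.

## V. Conclusion

A relay that decodes only sums can still transmit coherently with the terminals. With one degraded direct link, it does so by first teaching the sum to one terminal. This achieves the capacity region exactly under the condition of Theorem 3(i), and asymptotically for all gains. With two symmetric direct links, it forwards a filtered real sum and provides coherent gains in both directions.

Three questions remain open here. The first is the residual gap with independent noises, which arises because the relay and a destination then hold separate observations of the source. The second is the asymmetric channel with two direct links, where the terminals would prefer different filters while the relay knows only one sum. The third is whether adaptive codes can exceed (6).
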